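\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\intnu}{\int_0^\infty}

\begin{document}

\title[Coupled random maxima and exponential clocks]{Coupled Continuous Time
Random Maxima and Three Exponential Clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coupled Continuous Time Random Maxima (CTRM) describe the largest of a sequence
of observations which may depend on the waiting times between them. For waiting
times with infinite mean, Hees and Scheffler found the distribution functions of
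the scaling limits of the CTRM and of its overshooting version, together with
their Laplace transforms in time. We give a short and elementary proof of their
theorem in its full generality. After the time is replaced by an independent
exponential variable, both Laplace transforms are found by asking which of three
independent exponential clocks rings first. The proof uses the underlying
sum-max process only through its monotonicity and its law at two fixed times.
\end{abstract}

\maketitle

\section{Introduction}

A Continuous Time Random Maximum (CTRM) is the largest observation made up to
time $t$, when the observations are separated by random waiting times. The
overshooting version (OCTRM) also includes the first observation after $t$. If
the waiting times are attracted to a stable law with infinite mean, the scaling
limits are extremal processes time-changed by an inverse stable subordinator. In
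the coupled model an observation may depend on its waiting time. The extremal
process and the time change are then dependent in general, and this is what makes
the law of the limit harder to find.

Transforms for the unscaled models go back to Shanthikumar and Sumita \cite{SS}.
The uncoupled limit is studied by Meerschaert and Stoev \cite{MStoev}, and Basrak
and \v{S}poljari\'c \cite{BS} describe the coupled limit by a Poisson process
stopped at a first passage time. The distribution functions of both limits under
arbitrary dependence are due to Hees and Scheffler \cite[Theorem 4.1]{HS}. Their
proof computes the Laplace transforms for the unscaled processes, passes to the
limit by a continuity theorem, and identifies the result by a limit theorem in
the $J_1$ topology. Exceptional values of time and space are then removed by
regularity estimates based on an identity of Kesten \cite{Kesten}. For the
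parallel problem on continuous time random walks, Straka and Henry \cite{SH} and
Meerschaert and Straka \cite{MStraka} argue directly with the limit process. They
apply the compensation formula to the jump which carries the subordinator over
$t$, and they treat separately the event that $t$ is not strictly inside a jump.
This method can be adapted to maxima once the limit is represented by a Poisson
process.

Here we prove the theorem of Hees and Scheffler, restated as Theorem \ref{main},
without a limit theorem and without examining any jump. In particular we need no
Poisson representation, no compensation formula and no information on how a
subordinator passes a fixed level. We compare the time $R$ at which the
subordinator exceeds an independent exponential level with the time $T$ at which
the extremal process exceeds $x$. The joint survival function of $R$ and $T$ can
be read off from the definition of the limit process. It is that of the bivariate
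exponential law of Marshall and Olkin \cite{MO}, which is built from three
independent exponential variables. Up to normalization, the two Laplace
transforms are $P(R\le T)$ and $P(R<T)$.

The ingredients are known. Sampling at an independent exponential time is a
standard device of fluctuation theory, see e.g.\ \cite{GP}. That subordinators
pass independent exponential levels at Marshall--Olkin distributed times is the
basis of the L\'evy-frailty construction of Mai and Scherer \cite{MaiScherer},
see also \cite{SML}, and Lemma \ref{clocks} is a variant of this fact. The Fubini
calculation in the last step of our proof is the same as in \cite{HS}. What we
add is the reduction of the CTRM and OCTRM laws to the order of $R$ and $T$, and
a brief argument that makes the Laplace inversion valid at every $t$.

The plan is the following. Section 2 fixes the model and the notation. Section 3
states and proves the theorem, and Section 4 works out an example.

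\section{Problem formulation and notation}

We use the setting of \cite{HS}. Let $(W_i,J_i)_{i\ge1}$ be iid random vectors in
$\rr_+\times\rr$, with no restriction on the dependence between the waiting time
$W_i$ and the observation $J_i$. Put $S(n)=\sum_{i\le n}W_i$,
$M(n)=\max_{i\le n}J_i$ and $N(t)=\max\{n\ge0:S(n)\le t\}$. The CTRM is $M(N(t))$
and the OCTRM is $M(N(t)+1)$. The standing assumption is that, for some
$a_n,b_n>0$ and $d_n\in\rr$,
\begin{equation}\label{attraction}
\big(a_nS(n),\,b_n(M(n)-d_n)\big)\Longrightarrow(D,A),
\end{equation}
where $D$ is strictly $\beta$-stable, $0<\beta<1$, and $A$ has an extreme value
distribution. In particular the distribution function $F_A$ of $A$ is continuous.
Its left endpoint is denoted by $x_0\in[-\infty,\infty)$.

The theorem is phrased in terms of the {\it C-L exponent} $\Psi$ and the
{\it L\'evy-exponent measure} $\Phi$ of $(D,A)$, introduced in \cite{HSsummax}.
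Here $\Phi$ is a $\sigma$-finite measure on $\rr_+\times[-\infty,\infty)$, and
for $\xi\ge0$ and $x_0<x\le\infty$
\begin{equation}\label{exponent}
\begin{split}
\Psi(\xi,x)&=-\log\Ex\big[e^{-\xi D}\ind{A\le x}\big]\\
&=\int\big(1-e^{-\xi w}\ind{y\le x}\big)\,\Phi(dw,dy)<\infty .
\end{split}
\end{equation}
Thus $\Psi(0,x)=-\log F_A(x)$, and $\Psi(\xi,x)$ is right-continuous in $x$.
Write $\Psi_D(\xi)=\Psi(\xi,\infty)$, and let $\Phi_D$ be the first marginal of
$\Phi$, which on $(0,\infty)$ is the L\'evy measure of $D$. Since $D$ is stable,
there is a $\kappa>0$ with
\begin{equation}\label{stable}
\Psi_D(\xi)=\kappa\xi^\beta\qquad\text{and}\qquad
\Phi_D(v,\infty)=\frac{\kappa v^{-\beta}}{\Gamma(1-\beta)},\quad v>0 .
\end{equation}

\begin{defi}
The {\it sum-max process} $\{(D(s),A(s))\}_{s>0}$ of $(D,A)$ is the process with
non-decreasing, right-continuous components whose finite-dimensional
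distributions are given by
\begin{equation}\label{fdd}
\Ex\prod_{j=1}^n e^{-\xi_jD(s_j)}\ind{A(s_j)\le y_j}
=\exp\Big(-\sum_{j=1}^n(s_j-s_{j-1})\,
\Psi\Big(\sum_{i\ge j}\xi_i,\min_{i\ge j}y_i\Big)\Big)
\end{equation}
for $0=s_0<s_1<\dots<s_n$, $\xi_j\ge0$ and $x_0<y_j\le\infty$. Let
$E(t)=\inf\{s>0:D(s)>t\}$. The {\it CTRM limit} and the {\it OCTRM limit} are,
respectively,
\[
A(E(t)-)^+=\lim_{t'\downarrow t}A(E(t')-)\qquad\text{and}\qquad A(E(t)),
\qquad t>0 .
\]
\end{defi}

These are the limit processes of \cite[Theorems 2.2 and 3.2]{HS}. The convergence
proved there explains their names but is not used below. The first component of
the sum-max process is a stable subordinator, so almost surely $0<E(t)<\infty$
for all $t>0$. The second is an extremal process with $P(A(s)\le x)=F_A(x)^s$.

We need \eqref{fdd} only for $n\le2$, in the form
\begin{equation}\label{twotimes}
\Ex\big[e^{-\xi D(s)}\ind{A(r)\le x}\big]=
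\begin{cases}
e^{-s\Psi(\xi,x)-(r-s)\Psi(0,x)},&0<s\le r,\\
e^{-r\Psi(\xi,x)-(s-r)\Psi_D(\xi)},&0<r\le s .
\end{cases}
\end{equation}
Finally, let $f$ be non-decreasing and right-continuous on $(0,\infty)$, and put
$f^{-1}(a)=\inf\{s>0:f(s)>a\}$ with $\inf\emptyset=\infty$. It is immediate that
for $0<s<\infty$
\begin{gather}
f(s)<a\ \Rightarrow\ s<f^{-1}(a)\ \Rightarrow\ f(s)\le a,\label{inverse1}\\
f(s-)\le a\ \Leftrightarrow\ s\le f^{-1}(a).\label{inverse2}
\end{gather}

\section{Law of the two scaling limits}

The following is Theorem 4.1 of \cite{HS}. For each limit process it gives an
integral formula for the distribution function and its Laplace transform in time.

\begin{theorem}\label{main}
Assume \eqref{attraction}.

{\rm(a)} For all $t>0$ and $x\in\rr$, the distribution function
$G_t(x)=P(A(E(t)-)^+\le x)$ of the CTRM limit satisfies
\begin{equation}\label{G}
G_t(x)=\intnu\!\!\int_{[0,t]\times(-\infty,x]}\Phi_D(t-\tau,\infty)\,
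P_{(D(s),A(s))}(d\tau,du)\,ds .
\end{equation}
For all $\xi>0$ and $x>x_0$,
\begin{equation}\label{LG}
\intnu e^{-\xi t}G_t(x)\,dt=\frac1\xi\,\frac{\Psi_D(\xi)}{\Psi(\xi,x)} .
\end{equation}

{\rm(b)} For all $t>0$ and $x\in\rr$, the distribution function
$F_t(x)=P(A(E(t))\le x)$ of the OCTRM limit satisfies
\begin{multline}\label{F}
F_t(x)=\intnu\!\!\int_{[0,t]\times(-\infty,x]}
\Phi\big((t-\tau,\infty)\times[-\infty,x]\big)\\
P_{(D(s),A(s))}(d\tau,du)\,ds .
\end{multline}
For all $\xi>0$ and $x>x_0$,
\begin{equation}\label{LF}
\intnu e^{-\xi t}F_t(x)\,dt
=\frac1\xi\,\frac{\Psi(\xi,x)+\log F_A(x)}{\Psi(\xi,x)} .
\end{equation}
\end{theorem}

We prepare the proof with two lemmas. The first yields the Laplace transforms,
and the second allows us to invert them at every $t$. For $\xi>0$ and $x>x_0$,
split the integral in \eqref{exponent} into the three non-negative parts
\begin{gather*}
\lambda_1=\int_{y\le x}(1-e^{-\xi w})\,\Phi(dw,dy),\qquad
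\lambda_2=\int_{y>x}e^{-\xi w}\,\Phi(dw,dy),\\
\lambda_3=\int_{y>x}(1-e^{-\xi w})\,\Phi(dw,dy).
\end{gather*}
Then
\begin{equation}\label{rates}
\lambda_1+\lambda_2+\lambda_3=\Psi(\xi,x),\quad
\lambda_1+\lambda_3=\Psi_D(\xi),\quad
\lambda_2+\lambda_3=\Psi(0,x),
\end{equation}
and in particular $\Psi(\xi,x)\ge\Psi_D(\xi)>0$.

\begin{lemma}\label{clocks}
Let $\theta$ be exponential with rate $\xi$ and independent of the sum-max
process. Put $R=E(\theta)$ and $T=\inf\{s>0:A(s)>x\}$. Then
\[
P(R<T)=\frac{\lambda_1}{\Psi(\xi,x)}\qquad\text{and}\qquad
P(R\le T)=\frac{\lambda_1+\lambda_3}{\Psi(\xi,x)} .
\]
\end{lemma}

\begin{proof}
Let $s,r>0$. The events $\{D(s)=\theta\}$ and $\{A(r)=x\}$ have probability zero.
Hence \eqref{inverse1}, followed by \eqref{twotimes} and \eqref{rates}, gives
\begin{align*}
P(R>s,\,T>r)&=P\big(D(s)<\theta,\,A(r)\le x\big)
=\Ex\big[e^{-\xi D(s)}\ind{A(r)\le x}\big]\\
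&=e^{-\lambda_1s-\lambda_2r-\lambda_3\max(s,r)} .
\end{align*}
So $(R,T)$ has the same law as $(Z_1\wedge Z_3,\,Z_2\wedge Z_3)$, where the $Z_i$
are independent and exponential with rates $\lambda_i$, and $Z_i=\infty$ if
$\lambda_i=0$. The variable $Z_i$ is strictly the smallest of the three with
probability $\lambda_i/\Psi(\xi,x)$. The cases $i=1,2,3$ correspond to $R<T$,
$R>T$ and $R=T$, respectively.
\end{proof}

For $x_0<x\le\infty$ define a measure $m_x$ on $\rr_+$ by
\[
m_x(B)=\intnu P\big(D(s)\in B,\,A(s)\le x\big)\,ds .
\]
By \eqref{twotimes} with $r=s$, its Laplace transform is
\begin{equation}\label{Lm}
\int e^{-\xi\tau}\,m_x(d\tau)=\intnu e^{-s\Psi(\xi,x)}\,ds
=\frac1{\Psi(\xi,x)},\qquad\xi>0 .
\end{equation}
Recall the uniqueness theorem \cite[XIII.1]{Feller}: two measures on $\rr_+$
coincide if their Laplace transforms are finite and equal for all $\xi>0$.

\begin{lemma}\label{continuity}
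Let $k$ be continuous on $(0,\infty)$ with $0\le k(v)\le Cv^{-\beta}$. Then $m_x$
has no atoms, and $H(t)=\int_0^t k(t-\tau)\,m_x(d\tau)$ is continuous in $t>0$.
\end{lemma}

\begin{proof}
For $x=\infty$ the transform \eqref{Lm} equals $1/(\kappa\xi^\beta)$. Therefore
\[
m_x(d\tau)\le m_\infty(d\tau)=\frac{\tau^{\beta-1}}{\kappa\Gamma(\beta)}\,d\tau ,
\]
so $m_x$ is locally finite and has no atoms. For $0<\rho<1$ put
$H_\rho(t)=\int_0^{\rho t}k(t-\tau)\,m_x(d\tau)$. The integrand is at most
$C((1-\rho)t)^{-\beta}$, so $H_\rho$ is continuous by dominated convergence. The
substitution $\tau=tz$ gives
\[
0\le H(t)-H_\rho(t)\le\frac{C}{\kappa\Gamma(\beta)}
\int_\rho^1(1-z)^{-\beta}z^{\beta-1}\,dz .
\]
The bound does not depend on $t$ and tends to $0$ as $\rho\uparrow1$. Thus $H$ is
a uniform limit of continuous functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $x\le x_0$, then $F_A(x)=0$, so almost surely $A(s)>x$ for all $s>0$. As
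$E(t)>0$, both sides of \eqref{G} and of \eqref{F} vanish. From now on let
$x>x_0$.

\smallskip
{\it The Laplace transforms.} The non-decreasing path $t\mapsto A(E(t)-)$ differs
from its right-continuous version at no more than countably many points, and
$\theta$ avoids these almost surely. By \eqref{inverse2} and Lemma \ref{clocks},
\[
\intnu\xi e^{-\xi t}G_t(x)\,dt=P\big(A(R-)\le x\big)=P(R\le T)
=\frac{\Psi_D(\xi)}{\Psi(\xi,x)} ,
\]
which is \eqref{LG}. Next, Lemma \ref{clocks} and \eqref{rates} show that
$P(R<T)$ equals
\[
p(x):=\frac{\Psi(\xi,x)+\log F_A(x)}{\Psi(\xi,x)} .
\]
Since $R$ does not depend on $x$, we may apply \eqref{inverse1} at the levels $x$
and $x'>x$ to get
\[
p(x)\le P\big(A(R)\le x\big)\le P\big(A(R)<x'\big)\le p(x') .
\]
The function $p$ is right-continuous. Letting $x'\downarrow x$ we obtain
$\intnu\xi e^{-\xi t}F_t(x)\,dt=P(A(R)\le x)=p(x)$, which is \eqref{LF}.

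\smallskip
{\it Inversion.} Let $I=[-\infty,\infty)$ in case (a) and $I=[-\infty,x]$ in case
(b), and put $k(v)=\Phi((v,\infty)\times I)$. The measure $\Phi(\,\cdot\times I)$
is dominated by $\Phi_D$, so by \eqref{stable} the function $k$ is continuous and
bounded by a multiple of $v^{-\beta}$. The right-hand side of \eqref{G},
respectively \eqref{F}, is thus the continuous function $H$ of Lemma
\ref{continuity}. By Tonelli's theorem and \eqref{Lm},
\begin{align*}
\intnu\xi e^{-\xi t}H(t)\,dt
&=\frac1{\Psi(\xi,x)}\intnu\xi e^{-\xi v}k(v)\,dv\\
&=\frac1{\Psi(\xi,x)}\int_{y\in I}(1-e^{-\xi w})\,\Phi(dw,dy) .
\end{align*}
The last integral is $\lambda_1+\lambda_3=\Psi_D(\xi)$ in case (a), and
$\lambda_1=\Psi(\xi,x)+\log F_A(x)$ in case (b). By \eqref{LG}, \eqref{LF} and
the uniqueness theorem, $H(t)$ equals $G_t(x)$, respectively $F_t(x)$, for almost
every $t$. Both probabilities are non-increasing in $t$. A monotone function on
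$(0,\infty)$ which agrees with a continuous function on a dense set agrees with
it everywhere, as one sees by approaching $t$ from both sides within that set.
Hence \eqref{G} and \eqref{F} hold for every $t>0$.
\end{proof}

\begin{remark}
The third clock accounts for the whole difference between the two limits:
\[
\intnu\xi e^{-\xi t}\big(G_t(x)-F_t(x)\big)\,dt=P(R=T)
=\frac{\lambda_3}{\Psi(\xi,x)} .
\]
Now $\lambda_3=\Psi_D(\xi)+\Psi(0,x)-\Psi(\xi,x)$ vanishes for all $\xi$ and $x$
exactly when $\Ex[e^{-\xi D}\ind{A\le x}]=\Ex[e^{-\xi D}]F_A(x)$ for all $\xi$
and $x$. So $G_t=F_t$ for all $t$ precisely when $D$ and $A$ are independent,
which is \cite[Corollary 4.6]{HS}.
\end{remark}

\section{An example}

To evaluate \eqref{G} and \eqref{F} one needs only the measure $m_x$, which is
determined by \eqref{Lm}. For the OCTRM limit there is also the shorter formula
\begin{equation}\label{Fshort}
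F_t(x)=1+m_x([0,t])\log F_A(x),\qquad t>0,\ x>x_0 .
\end{equation}
Indeed, the right-hand side is continuous in $t$ and by \eqref{Lm} has the
Laplace transform \eqref{LF}, so the last step of the proof above applies to it.

\begin{example}
Take $\Psi(\xi,x)=(\xi+x^{-\gamma})^\beta$ for $x>0$, with $\gamma>0$, as in
\cite[Example 5.2]{HS}. Then $\kappa=1$ and $-\log F_A(x)=x^{-\beta\gamma}$, and
\eqref{Lm} shows that $m_x$ has the density
$\tau^{\beta-1}e^{-\tau x^{-\gamma}}/\Gamma(\beta)$. From \eqref{G} and
\eqref{Fshort} we get
\begin{align*}
G_t(x)&=\int_0^t e^{-\tau x^{-\gamma}}\,
\frac{\tau^{\beta-1}(t-\tau)^{-\beta}}{\Gamma(\beta)\Gamma(1-\beta)}\,d\tau ,\\
F_t(x)&=\frac1{\Gamma(\beta)}\int_{tx^{-\gamma}}^\infty z^{\beta-1}e^{-z}\,dz .
\end{align*}
The first formula is the one found in \cite{HS}. The second says that $A(E(t))$
has the law of $(t/Y)^{1/\gamma}$, where $Y$ is gamma distributed with shape
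$\beta$ and rate $1$.
\end{example}

\end{document}
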